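# First Passage of Fractional Brownian Motion with Drift: The Expansion around Brownian Motion to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the first-passage time of fractional Brownian motion with a linear and a non-linear drift. Its density has so far been computed, formally, to first order in $\epsilon=H-1/2$. We prove that it is infinitely differentiable in $H$ on all of $(0,1)$, and give the Laplace transform of every coefficient of its $\epsilon$-expansion in terms of an algebraic recursion. The second order is reduced to a single integral, for arbitrary values of both drifts. As applications, we obtain closed forms at order $\epsilon^2$ for the mean maximum, with and without drift, and for the Pickands constant, which we also show to be smooth in $H$.

## I. Introduction

The time at which a random process first reaches a threshold decides when a buffer overflows or a company is ruined. For a Markov process its law solves a boundary-value problem. No such equation is known for fractional Brownian motion (fBm), the centred Gaussian process with

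$$\langle x_sx_t\rangle=|s|^{2H}+|t|^{2H}-|t-s|^{2H},\qquad 0<H<1 .$$

Arutkin, Walter and Wiese [1] studied the first passage to zero of

$$z_t=m+x_t+\mu t+\nu t^{2H},\qquad m>0. \tag{1}$$

Using the path integral of Refs. [2,3], they found its density to first order in $\epsilon=H-\frac12$. The remainder was not controlled, and the second order was only estimated from simulations.

The same formalism gives the Pickands constant to first order [4], and the drift-free arcsine laws to second order [5]. To our knowledge, rigorous results on the $H$-dependence of extremes stop at one derivative. Richard and Talay [6] bounded the change in the Laplace transform of first-passage times. Bisewski, Dębicki and Rolski [7] computed the first derivative at $H=\frac12$ of expected suprema, and Dębicki, Hashorva and Rolski [8] proved the prediction of Ref. [4]. At fixed $H$, smoothness of the law of the drift-free maximum [9] and sharp persistence asymptotics [10] are known.

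For Brownian motion, Liang [11] expanded to all orders in Cameron–Martin perturbations of the boundary. A change of $H$ is not of this type, since the path measures for different $H$ are mutually singular.

Here we construct the $\epsilon$-expansion to all orders, prove that it is asymptotic, and evaluate the second order. Section II contains the theory, Sec. III analytic checks, and Sec. IV our conclusions.

## II. Theory

The key results are the all-order formula (7) and its explicit second order, Eq. (21). We first state the theorems, and then derive them.

### A. The first-passage time: main results

Let $\tau$ be the first zero of $z_t$, $\mathbb P(m,t)$ its density, and $L(m,s)=\langle e^{-s\tau}\rangle$. The absorption probability is $\mathbf P_{\rm abs}=L(m,0^+)$. By symmetry,

$$\mathbf P(\tau\le T)=\mathbf P(M_T\ge m),\qquad M_T:=\max_{0\le t\le T}\,(x_t-\mu t-\nu t^{2H}).$$

**Theorem 1.** *The density $\mathbb P$ is $C^\infty$ in $(m,t,H,\mu,\nu)\in(0,\infty)^2\times(0,1)\times\mathbb R^2$. Each derivative vanishes faster than any power as $t\to0$ and grows at most polynomially as $t\to\infty$, locally uniformly in the other variables. Hence, for every $N$ and $s>0$,*

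$$\mathbb P=\sum_{n=0}^N\epsilon^n\,\mathbb P_n+O(\epsilon^{N+1}),\qquad L=\sum_{n=0}^N\epsilon^nL_n+O(\epsilon^{N+1}), \tag{2}$$

*where $L_n$ is the Laplace transform of $\mathbb P_n$. If $\mu,\nu\ge0$ and $\mu+\nu>0$, then $\mathbf P_{\rm abs}$ is smooth in $H$, with coefficients $L_n(m,0^+)$.*

To describe the coefficients, take rates $p_1,\dots,p_r>0$. For $A\subset[r]:=\{1,\dots,r\}$ set

$$b=\frac{\mu+\nu}2,\quad c=\frac{\mu-\nu}2,\quad q_A=\Big(s+b^2+\sum_{j\in A}p_j\Big)^{1/2},\quad k_A=q_A+b,\quad \tilde k_A=q_A+c. \tag{3}$$

The index $0$ stands for the empty set. For disjoint $A,B$, define $a_A^B$ by $a_\emptyset^\emptyset=1$ and

$$\sum_{A'\subset A}\ \sum_{B'\subset B}k_{A'\cup B'}^{|A\setminus A'|}\ \tilde k_{A'\cup B'}^{|B'|}\ a_{A'\cup B'}^{B\setminus B'}=0\qquad(A\cup B\neq\emptyset). \tag{4}$$

The term $A'=A$, $B'=\emptyset$ is $a_A^B$. Every other term has a smaller upper set, or the same upper set and a smaller lower one, so (4) is a recursion. Put

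$$R_r(p_1,\dots,p_r)=\sum_{A\subset[r]}\tilde k_A^{|A|}\,a_A^{[r]\setminus A}\,e^{-mk_A}. \tag{5}$$

Finally, for a function of one rate, define

$$J_n[f]=-\int_0^\infty dp\,f''(p)\,\partial_\delta^n\frac{p^{-\delta}}{\Gamma(1-\delta)}\bigg|_{\delta=0}. \tag{6}$$

Thus $J_1$ integrates $f''$ against $\ln p+\gamma_{\rm E}$, and $J_2$ against $\pi^2/6-(\ln p+\gamma_{\rm E})^2$, where $\gamma_{\rm E}$ is Euler's constant.

**Theorem 2.** *For $s>0$ and all $\mu,\nu$, one has $L_0=e^{-mk_0}$ and*

$$L_n=2^n\sum_{r=1}^n\frac1{r!}\sum_{\substack{n_1+\dots+n_r=n\\ n_i\ge1}}\frac{J_{n_1}\cdots J_{n_r}[R_r]}{n_1!\cdots n_r!}. \tag{7}$$

*Here $J_{n_i}$ acts on $p_i$, and the integrals converge absolutely. For $b>0$ the formula extends continuously to $s=0$.*

The Pickands constant is $\mathcal H_{2H}=\lim_{T\to\infty}\mathcal H(T)/T$, where $\mathcal H(T)=\langle e^{M_T}\rangle$ at $\mu=0$, $\nu=1$.

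**Theorem 3.** *The following quantities are smooth in $H\in(0,1)$. Up to $O(\epsilon^3)$ in the exponents, and with $\mu>0$,*

$$\Big\langle\max_{0\le t\le1}x_t\Big\rangle=\frac2{\sqrt\pi}\exp\Big[-2\epsilon+\Big(2+4\ln2+4\ln^22-\frac{\pi^2}2\Big)\epsilon^2\Big], \tag{8}$$

$$\Big\langle\sup_{t\ge0}(x_t-\mu t)\Big\rangle=\mu^{-\frac H{1-H}}\exp\Big[-2\gamma_{\rm E}\epsilon+\big(8\ln^22+8\ln2-4\gamma_{\rm E}\big)\epsilon^2\Big], \tag{9}$$

$$\mathcal H_{2H}=\exp\Big[-2\gamma_{\rm E}\epsilon+\big(8\ln^22-8\ln2+4\gamma_{\rm E}\big)\epsilon^2\Big]. \tag{10}$$

### B. Outline and tools

Changing $H$ modifies all small scales, but the maximum only feels the modification near a few times. This observation also underlies the adaptive bisection algorithm of Ref. [12]. Sections II C–E turn it into a proof of Theorem 1. Sections II F–G compute the coefficients by decomposing the perturbation into Ornstein–Uhlenbeck modes. Sections II H–J evaluate the second order.

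We work with any centred Gaussian process $X$ of covariance $K(s)+K(t)-K(t-s)$, where

$$K(t)=\int_0^\infty(1-\cos\omega t)\,\rho(\omega)\,d\omega$$

and $\omega^{1+2H}\rho(\omega)$ lies between two positive constants. For fBm, $\rho=\frac2\pi\Gamma(2H+1)\sin(\pi H)\,\omega^{-1-2H}$.

Let $T\ge1$, let $G\subset[-T,T]\setminus\{0\}$ be finite, and let $|\varphi|,|\varphi'|\le1$. For a deterministic drift $f$ set

$$F(f)=\Big\langle\varphi\big(\max_G(X+f)\big)\Big\rangle .$$

Constants $C$ never depend on $T,G,f,\varphi$, and are locally uniform in the other parameters. We use three standard facts.

**(T1)** By the Dudley and Borell–TIS inequalities, the oscillation of $X$ on an interval of length $\ell$ exceeds $y\ell^H$ with probability at most $Ce^{-y^2/C}$.

**(T2)** Call $g\in C^2(\mathbb R)$ a *bump of scale $\ell$* if it is supported in an interval of length $3\ell$ and $|g^{(j)}|\le C\ell^{H-j}$ for $j\le2$. Then $|\hat g(\omega)|\le C\ell^{1+H}\min(1,(\ell\omega)^{-2})$. The squared Cameron–Martin norm of $h=g-g(0)$ is therefore at most $C\int|\hat g|^2/\rho\le C$.

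For such $h_i$ and any functional $|\Phi|\le1$, the Cameron–Martin formula bounds each $u$-derivative of $\langle\Phi(X+\sum u_ih_i)\rangle$ by a constant. With Cauchy–Schwarz, it also gives, for any event $E$,

$$\mathbf P(X\in E)\le C\,\mathbf P\Big(X+\sum u_ih_i\in E\Big)^{1/2},\qquad|u_i|\le1. \tag{11}$$

**(T3)** On a fixed box, the Landau–Kolmogorov inequality reads $\|w\|_{C^N}^2\le C\|w\|_\infty\|w\|_{C^{2N}}$. A small function whose derivatives of all orders are bounded thus has small derivatives.

### C. Near-maxima are sparse

**Lemma 1.** *Fix $\eta,P,C_0>0$. Let $\ell\le1$, $\Lambda\ge2T/\ell$ and $Z=X+f$. Except with probability $C\Lambda^{-P}$, the set*

$$\mathcal N=\{t\in G:\ Z_t\ge\max_GZ-C_0\ell^H\}$$

*is covered by $C\Lambda^\eta$ intervals of length $\ell$.*

*Proof.* Choose an integer $N\ge4/H$, and put $\theta=\eta/N$ and $R=\lceil\Lambda^\theta\rceil$. Partition the line into nested cells of lengths $r_j=\ell R^{N+j}$, for $0\le j\le\lceil1/\theta\rceil$. Each cell above the lowest level has $R$ children, and at most three top cells meet $G$.

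Fix $k$ pairwise non-adjacent children of one cell, of length $r_j$, each meeting $G$. Let $Y_1,\dots,Y_k$ be the maxima of $Z$ on them. Let $E$ be the event that $|Y_i-Y_1|\le C_0\ell^H$ for all $i$.

For $i\ge2$, take a bump equal to $r_j^H$ on child $i$ and to zero on the other chosen children. The shift $\sum u_ih_i$ changes $Y_i-Y_1$ by exactly $u_ir_j^H$. For each path, the set of $u\in[0,1]^{k-1}$ that shift it into $E$ has volume at most $(2C_0\ell^H/r_j^H)^{k-1}\le CR^{-4(k-1)}$. Hence some $u$ gives the shifted event at most this probability, and (11) yields $\mathbf P(E)\le CR^{-2(k-1)}$.

There are at most $C\Lambda R^k$ choices of a cell and its children. The union of the events $E$ has probability at most $C\Lambda R^{2-k}$, which is below $C\Lambda^{-P}$ for a large fixed $k$. Outside this union, each cell has fewer than $2k$ children meeting $\mathcal N$. So $\mathcal N$ meets at most $3(2k)^{\lceil1/\theta\rceil}$ lowest cells, each consisting of $R^N\le C\Lambda^\eta$ intervals of length $\ell$. ∎

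### D. Response to oscillating drifts

Write $D_h$ for the derivative with respect to $f$ in the direction $h$.

**Lemma 2.** *Let $h_i(0)=0$ and $|h_i^{(j)}|\le\omega_i^j$ on $[-T-2,T+2]$ for $j\le2$, where $1\le\omega_1\le\dots\le\omega_n$. For every $\eta>0$,*

$$|D_{h_1}\cdots D_{h_n}F|\le C\,(T\omega_n)^\eta\,\omega_n^{-H}\prod_{i=1}^n\omega_i^H. \tag{12}$$

*Proof.* Put $\ell_i=1/\omega_i$ and $\Lambda=2T\omega_n$. A smooth partition of unity writes $\ell_i^Hh_i$, on $[-T,T]$, as a sum of at most $C\Lambda$ bumps $g_i$ of scale $\ell_i$. They have bounded overlap, vanish at $0$, and obey $|g_i|\le\ell_i^H$. Since $\eta$ is arbitrary, it suffices to bound the sum of $|D_{g_1}\cdots D_{g_n}F|$ over all tuples of bumps by $C\Lambda^{2n\eta}\ell_n^H$.

*From derivatives to differences.* Take $N\ge(n+1)/\eta$ and $\sigma=\Lambda^{-\eta}/N$. Choose $c_1,\dots,c_N$ with $\sum_jc_jj^l=\delta_{l1}$ for $1\le l\le N$. Then

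$$w'(0)=\sigma^{-1}\sum_jc_j\,[w(j\sigma)-w(0)]+O(\sigma^N).$$

Apply this in each variable of $F(f+\sum u_ig_i)$. By (T2), the errors summed over tuples are $O(\Lambda^n\sigma^N)=O(1/\Lambda)$. The prefactor is $\sigma^{-n}=C\Lambda^{n\eta}$. It remains to show, for fixed $u\in[0,1]^n$, that

$$\sum_{\rm tuples}\langle|\Delta|\rangle\le C\Lambda^{n\eta}\ell_n^H,\qquad \Delta:=\sum_{I\subset[n]}(-1)^{|I|}\varphi\big(\max_GZ^I\big), \tag{13}$$

where $Z^I=X+f+\sum_{i\in I}u_ig_i$.

*Counting.* Pairing the terms that differ by $g_n$ gives $|\Delta|\le C\ell_n^H$.

Suppose that for some $i$, and all $I\subset[i-1]$, the support of $g_i$ contains no point where $Z^I$ is within $2n\ell_i^H$ of its maximum. The bumps $g_i,\dots,g_n$ move each value by at most $n\ell_i^H$. So $g_i$ affects none of the maxima in (13), and $\Delta=0$.

Call a prefix $(g_1,\dots,g_{i-1})$ *bad* if the covering of Lemma 1, with $\ell=\ell_i$, $C_0=2n$ and $P=n+1$, fails for one of these $Z^I$. Each $Z^I$ is $X$ plus a deterministic function. A given tuple therefore has a bad prefix with probability at most $C\Lambda^{-n-1}$, and these cases contribute $O(1/\Lambda)$ to (13).

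For each path, a prefix that is not bad has at most $C\Lambda^\eta$ continuations $g_i$ compatible with $\Delta\ne0$. At most $C\Lambda^{n\eta}$ tuples without a bad prefix thus contribute. Since $1/\Lambda\le\ell_n^H$, this proves (13). ∎

### E. Smoothness in $H$: proof of Theorem 1

Take $f=-\mu t-\nu K(t)$, and let $\rho$ depend on a parameter $\theta$. The Gaussian interpolation identity [13] gives

$$\partial_\theta F=\int_0^\infty d\omega\;\partial_\theta\rho(\omega)\,\mathcal A_\omega F,\qquad \mathcal A_\omega=\tfrac12D^2_{1-\cos\omega t}+\tfrac12D^2_{\sin\omega t}-\nu D_{1-\cos\omega t}. \tag{14}$$

For $\omega\ge1$, Lemma 2 applies to $\sin\omega t$ and $(1-\cos\omega t)/2$. For $\omega\le1$, it applies with frequency $1$ to $t$, $\omega^{-1}\sin\omega t$ and $\omega^{-2}(1-\cos\omega t)$, each divided by $(T+2)^2$. Taking $\eta=H/2$, we get

$$|\mathcal A_{\omega_1}\cdots\mathcal A_{\omega_r}F|\le CT^C\prod_{i=1}^r\min(\omega_i^2,\omega_i^{2H-\kappa}),\qquad\kappa=\frac H{2r}. \tag{15}$$

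The same bound holds with extra factors $D_t$, or with some $\mathcal A_\omega$ replaced by $D_{1-\cos\omega t}$. This covers derivatives in $\mu$ and $\nu$.

For fBm, each $\partial_H^j\rho$ is $\omega^{-1-2H}$ times a polynomial in $\ln\omega$, and is integrable against (15). Iterating (14) bounds every derivative of $F$ in $(H,\mu,\nu)$ by $CT^C$, uniformly in $G$ and $\varphi$. Now let $G$ become dense in a subinterval of $[-T,T]$. Then $F$ converges, and by (T3) so do its derivatives. Equations (14) and (15) survive by dominated convergence.

*Dependence on $m$.* Let $S_j(m)$ be the probability that $x_t+f_t<m$ on $[2^{-j},T]$. On this interval, a constant $2^{-jH}$ equals $g-g(0)$ for a bump of scale $2^{-j}$ around the origin. By (T2) and (T1),

$$|\partial_m^NS_j|\le C2^{jHN},\qquad|S_{j+1}-S_j|\le C\exp(-4^{jH}/C).$$

By (T3), $S=\lim S_j=\mathbf P(\tau>T)$ has bounded $m$-derivatives of all orders.

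Consequently $\langle\min(M_T,m)\rangle=\int_0^m(1-S)\,dm'$ has bounded derivatives of all orders in $m$, and separately in $(H,\mu,\nu)$. After multiplication by a smooth cutoff, its Fourier transform decays faster than any power. It is therefore jointly smooth, with derivatives at most $C(1+T)^C$.

*Dependence on time.* Self-similarity gives

$$S(m,T;\mu,\nu)=S(mT^{-H},1;\mu T^{1-H},\nu T^H).$$

Hence $\mathbb P=-\partial_TS$ is smooth, and on $S$ we have $T\partial_T=-Hm\partial_m+(1-H)\mu\partial_\mu+H\nu\partial_\nu$. This gives the polynomial bounds at large times. At small times, $1-S\le C\exp(-T^{-2H}/C)$, and (T3) gives the decay of all derivatives.

Finally, let $\mu,\nu\ge0$ and $\mu+\nu>0$. By (T1), $\mathbf P(T<\tau\le T+1)$ decays faster than any power of $T$. By (T3), so do its $H$-derivatives. The limit $T\to\infty$, and with it $s\to0$, thus commutes with $\partial_H^n$. ∎

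### F. Brownian motion with Ornstein–Uhlenbeck noise

Consider

$$K(t)=|t|+\sum_{j=1}^rv_jK_{p_j}(t),\qquad K_p(t)=1-e^{-p|t|}.$$

The spectral density of $K_p$ is $\rho_p=\frac2\pi\,p/(p^2+\omega^2)$. For small $v$, this model belongs to the class of Sec. II B with $H=\frac12$. We show that its first-passage transform obeys

$$\partial_{v_1}\cdots\partial_{v_r}L\,\big|_{v=0}=R_r. \tag{16}$$

Related expansions for coloured noise, including the use of Hermite polynomials, appear in Ref. [14].

Let $B$ be Brownian motion of variance $2t$. Let $U_j$ be independent Ornstein–Uhlenbeck processes with rates $p_j$ and stationary variances $v_j$, with $U_j(0)$ normal of mean $-\nu v_j$ and variance $v_j$. Then

$$z_t=m+2bt+B_t+\sum_j\big[U_j(t)-U_j(0)\big]$$

has the law of $m+X_t+\mu t+\nu K(t)$.

For $\mathbf n\in\mathbb N^r$, define $k_{\mathbf n}$ and $\tilde k_{\mathbf n}=k_{\mathbf n}-\nu$ as in (3), with $\sum n_jp_j$ under the root. Let ${\rm He}_n(\cdot\,;v)$ be the monic Hermite polynomials of variance $v$, and set

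$$\Phi_{\mathbf n}(U)=\prod_je^{k_{\mathbf n}(U_j+\nu v_j-k_{\mathbf n}v_j/2)}\,{\rm He}_{n_j}(U_j;v_j).$$

We have $k_{\mathbf n}^2-2bk_{\mathbf n}=s+\sum n_jp_j$, and ${\rm He}_n$ is an Ornstein–Uhlenbeck eigenfunction with eigenvalue $-np$. So $e^{-st-k_{\mathbf n}z_t}\Phi_{\mathbf n}(U_t)$ is a martingale. Up to time $\tau$ it is bounded by $e^{-st}|\Phi_{\mathbf n}(U_t)|$, which tends to zero and has an integrable supremum. Optional stopping gives

$$\langle e^{-s\tau}\Phi_{\mathbf n}(U_\tau)\rangle=e^{-mk_{\mathbf n}}\prod_j(v_j\tilde k_{\mathbf n})^{n_j}. \tag{17}$$

Here we used, at $\xi=0$, the Gaussian average

$$\mathcal G\Phi_{\mathbf n}(\xi):=\langle\Phi_{\mathbf n}(\xi+U_0)\rangle=\prod_je^{k_{\mathbf n}\xi_j}(\xi_j+v_j\tilde k_{\mathbf n})^{n_j}.$$

We seek a combination of the $\Phi_{\mathbf n}$ equal to one. To this end we solve, in formal power series,

$$\sum_{\mathbf n}a_{\mathbf n}(v)\prod_je^{k_{\mathbf n}\xi_j}(\xi_j+v_j\tilde k_{\mathbf n})^{n_j}=1. \tag{18}$$

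The coefficient of $\xi^{\mathbf n}v^{\mathbf l}$ determines the coefficient of $v^{\mathbf l}$ in $a_{\mathbf n}$, by induction on $\mathbf l$ and then on $\mathbf n$.

Keep the terms with $|\mathbf n|+2|\mathbf l|\le2r$. Give $U,\xi$ degree one and $v$ degree two. Neither $\mathcal G$ nor its inverse lowers the degree. The Taylor series of the truncated $\sum a_{\mathbf n}\Phi_{\mathbf n}-1$ therefore starts above degree $2r$. For $0\le v_j\le\sigma^2\le1$, this difference is at most $C(|U|+\sigma)^{2r+1}e^{C|U|}$. Multiply by $e^{-st}$, bound by the supremum over $t$, and average. With (17) this gives

$$L=\sum_{\mathbf n}a_{\mathbf n}(v)\,e^{-mk_{\mathbf n}}\prod_j(v_j\tilde k_{\mathbf n})^{n_j}+O(\sigma^{2r+1}).$$

Let $a_A^B$ be the coefficient of $\prod_{j\in B}v_j$ in $a_{\mathbf n}$, where $\mathbf n$ is the indicator of $A$. The coefficient of $\prod_{j\in A}\xi_j\prod_{j\in B}v_j$ in (18) is then (4), and the coefficient of $v_1\cdots v_r$ in $L$ is (5). This proves (16).

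### G. All orders: proof of Theorem 2

At the Brownian point, and for the maximum over $[0,T]$, define

$$\mathcal B_r[K_1,\dots,K_r]=\int\prod_i\rho_i(\omega_i)\,d\omega_i\;\mathcal A_{\omega_1}\cdots\mathcal A_{\omega_r}F .$$

By (15), this multilinear form is bounded by $C(1+T)^C$ in the norm $\|K\|=\int|\rho|\min(\omega^2,\omega^{1-\kappa})\,d\omega$. Iterating (14) has two consequences:

- In the model of Sec. II F, $\partial_{v_1}\cdots\partial_{v_r}F|_{v=0}=\mathcal B_r[K_{p_1},\dots,K_{p_r}]$.
- For fBm, the Taylor series of $F$ is $\sum_r\mathcal B_r[\delta K,\dots,\delta K]/r!$, with $\delta K=\sum_{n\ge1}(2\epsilon)^n\,t\ln^nt/n!$.

The Gamma integral in (6) shows that $t\ln^nt=J_n[K_p(t)]$. This is a version of the Schwinger parametrization of Refs. [1,3]. Moreover, $|\partial_p^2\rho_p|\le Cp/(p^2+\omega^2)^2$, so

$$\|\partial_p^2K_p\|\le C(1+p)^{-1-\kappa}.$$

The integral $J_n[K_p]$ thus converges in norm, and may be taken out of $\mathcal B_r$.

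Now integrate against $se^{-sT}dT$, which turns $F$ into $\varphi(0)+\int\varphi'(m)L\,dm$. By (16), we obtain (7) tested against any $\varphi'$ of compact support in $(0,\infty)$. We also find that $\partial_{p_1}^2\cdots\partial_{p_r}^2R_r$ has local $L^1(dm)$ norm at most $C\prod(1+p_i)^{-1-\kappa}$.

By (5), the $m$-derivatives of this function are bounded by a power of $1+\sum p_i$ whose exponent does not depend on their order. The interpolation inequality $\|w\|_\infty^{N+1}\le C\|w\|_{L^1}^N\|w\|_{C^N}$, with $N$ large, gives the pointwise bound $C\prod(1+p_i)^{-1-\kappa/2}$. So (7) converges absolutely and holds for each $m$.

At fixed $q_0$, the function $e^{bm}R_r$ is a polynomial in $b$ and $c$. The bound holds on the open set $|b|<q_0$, and hence for each coefficient of this polynomial. It therefore extends to $b=q_0$, which is $s=0$. ∎

### H. Orders $\epsilon$ and $\epsilon^2$

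The recursion (4) gives

$$a_1^\emptyset=-k_0,\qquad a_{12}^\emptyset=k_0(k_1+k_2-k_0),\qquad a_1^2=-k_0\big[\tilde k_2(k_0-k_2)+\tilde k_{12}(k_1+k_2-k_0)\big].$$

Its equations with $A=\emptyset$ say that $R_r$ vanishes at $m=0$. With $e_A=e^{-mq_A}$, we obtain $R_1=k_0e^{-bm}\,\tilde k_1(e_0-e_1)$ and

$$\begin{aligned}\frac{e^{bm}R_2}{k_0}={}&\tilde k_1\big[\tilde k_2(k_0-k_2)+\tilde k_{12}(k_1+k_2-k_0)\big](e_0-e_1)+(1\leftrightarrow2)\\&+\tilde k_{12}^2(k_1+k_2-k_0)(e_{12}-e_0).\end{aligned}\tag{19}$$

After applying $\partial_{p_1}^2\partial_{p_2}^2$, each of the three terms is $O\big((1+p_1)^{-5/4}(1+p_2)^{-5/4}\big)$. We may therefore integrate them separately and in either order.

Let $\lambda(q)=\ln(2q)+\gamma_{\rm E}/2$, $\lambda_0=\lambda(q_0)$ and $x=q/q_0$. We need three integrals, at fixed $q$:

$$J_1\Big[\sqrt{q^2+p}\Big]=-\frac{\lambda(q)}q,$$

$$J_1\Big[e^{-m\sqrt{q^2+p}}\Big]=Y(m,q):=\frac m{2q}\Big[e^{mq}\,{\rm Ei}(-2mq)-e^{-mq}\ln\frac m{2q}\Big],$$

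$$J_1\Big[\sqrt{(q_0^2+p)(q^2+p)}\Big]=\frac{(1+x)^2}x\ln\frac{1+x}2-\frac{1+x^2}x\ln x-\frac{(x-1)^2}x(\lambda_0-\ln2).$$

The first is the derivative of a Beta integral, see (22). For the second, $J_1[e^{-pt}]=-t\ln t$ reduces it to the Laplace transform of $t\ln t$ times the Brownian first-passage density, which is $\mathbb G_3$ of Ref. [1]. For the third, one integration by parts leaves the elementary integrals of $1/\Sigma$ and $1/(p\Sigma)$, where $\Sigma$ is the square root.

The first order is $L_1=2J_1[R_1]$, that is

$$L_1=-2k_0e^{-bm}\Big[\frac{\lambda_0}{q_0}e^{-mq_0}+(c-\partial_m)Y(m,q_0)\Big]. \tag{20}$$

The second order is $L_2=2J_2[R_1]+2J_1J_1[R_2]$. Since $J_1$ annihilates affine functions of $p_2$, the square bracket in (19) may be replaced by $q_0q_2+(q_1+b-q_0)q_{12}+q_2q_{12}$. In the last term, symmetry allows us to replace $k_1+k_2-k_0$ by $2q_1+b-q_0$. Integrating over $p_2$ gives

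$$\boxed{\begin{aligned}L_2=2k_0e^{-bm}\Big\{&J_2\big[(q+c)(e^{-mq_0}-e^{-mq})\big]\\&+J_1\big[2(q+c)V\,(e^{-mq_0}-e^{-mq})+(2q+b-q_0)W\big]\Big\}\end{aligned}}\tag{21}$$

where now $q=\sqrt{q_0^2+p}$, and

$$V=\frac{(1+x)^2}x\ln(1+x)-(1+x)\ln x-4\ln2-x\lambda_0-b\,\frac{\lambda(q)}q,$$

$$W=(c-\partial_m)^2Y(m,q)+2c\,\frac{\lambda(q)}q\,e^{-mq_0}.$$

### I. Return to the time domain

By Theorem 1, $\mathbb P_n$ is the absolutely convergent Bromwich integral of $L_n$. At second order, the inversion can also be done term by term after a Mellin transform in $m$.

Integrating $e^{bm}L_2$ against $m^{\zeta-1}/\Gamma(\zeta)$ replaces $e^{-mq}$ by $q^{-\zeta}$. For ${\rm Re}\,w>-2$, the Beta integral gives

$$J_n[q^{-w}]=-\partial_\delta^n\left[\frac{\Gamma(1+\delta+w/2)}{\Gamma(w/2)}\,q_0^{-w-2-2\delta}\right]_{\delta=0}. \tag{22}$$

A factor $\ln q$ is produced by $-\partial_w$, and $J_n[q^2]=0$. Furthermore,

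$$xV\big|_{b=0}=-\lambda_0x^2+(1+x)\ln x+(1-4\ln2)x+\frac32+\sum_{n\ge1}\frac{2(-1)^{n-1}x^{-n}}{n(n+1)(n+2)}. \tag{23}$$

All integrals in (21) thus reduce to polygamma functions and an absolutely convergent series. The result depends on $s$ through finitely many terms $q_0^{-w}\ln^jq_0$, whose inverse Laplace transforms are $(-\partial_w)^j\big[e^{-b^2t}\,t^{w/2-1}/\Gamma(w/2)\big]$.

### J. Mean maximum and Pickands constant: proof of Theorem 3

Consider $I(s)=\int_0^\infty e^{\nu m}L\,dm$. This integral replaces $e^{-mk_A}$ by $1/\tilde k_A$. From (19), the coefficient of $\epsilon^2$ in $\tilde k_0I$ is

$$2k_0\Big\{J_2[q]+2J_1[(q-q_0)V]-(q_0-c)\,J_1\big[(2q+b-q_0)\lambda/q\big]\Big\}.$$

At $q_0=1$, Eq. (22) gives

$$J_1[q]=-\lambda_0,\quad J_2[q]=2\lambda_0^2+\frac{\pi^2}4,\quad J_1[\lambda]=\ln2-\lambda_0,\quad J_1\Big[\frac\lambda q\Big]=\lambda_0^2-2\lambda_0+\frac{\pi^2}8.$$

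For the remaining term, write

$$(q-1)V|_{b=0}=p\chi-\lambda_0(q^2-q)-4(q-1)\ln2,\qquad\chi=(1+1/q)\ln(1+q)-\ln q .$$

Since $d\chi/dq=-\ln(1+q)/q^2$, integration by parts yields

$$J_1[p\chi]=2(1-\gamma_{\rm E})\ln2-\int_1^\infty\frac{\ln(1+q)\ln(q^2-1)}{q^2}\,dq .$$

With $u=1/q$, the last integral splits into tabulated integrals over $[0,1]$ of products of $\ln u$ and $\ln(1\pm u)$. It equals $3\ln^22+\pi^2/4$. Hence

$$J_1\big[(q-1)V|_{b=0}\big]=-\lambda_0^2+\ln^22+2\ln2-\pi^2/4 .$$

Restoring $q_0$ rescales $b,c$ and shifts $\gamma_{\rm E}$ by $2\ln q_0$, a shift already contained in $\lambda_0$. Therefore

$$\tilde k_0I=1+\frac{k_0}{q_0}\big(-2\lambda_0\epsilon+2Q\epsilon^2\big)+O(\epsilon^3), \tag{24}$$

$$Q=2\ln^22+4\ln2-\frac{\pi^2}4+\Big(1+\frac\nu{q_0}\Big)\Big(\lambda_0^2-2\ln2+\frac{\pi^2}8\Big)+\frac{bc}{q_0^2}\Big(\lambda_0^2-2\lambda_0+\frac{\pi^2}8\Big).$$

The three formulas of Theorem 3 are special cases:

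- For $\mu=\nu=0$, we have $I(1)=\Gamma(1+H)\langle M_1\rangle$, which gives (8).
- For $\nu=0$ and $s\to0$, we have $q_0=b=c=\mu/2$ and $I\to\langle M_\infty\rangle$, which gives (9).
- For $\mu=0$ and $\nu=1$, we have $k_0\tilde k_0=s$ and $s(1+I)=s^2\int_0^\infty e^{-sT}\mathcal H(T)\,dT$. As $s\to0$ this tends to $\mathcal H_{2H}$, with $q_0=b=-c=\frac12$, which gives (10).

It remains to justify that $\partial_H^n$ commutes with these operations. Use the test functions $\varphi_j(M)=\int_j^{j+1}e^{\nu m}\mathbf 1_{M\ge m}\,dm$. By Sec. II E, the $H$-derivatives of their averages are at most $Ce^{\nu j}(1+T)^C$.

*The integral over $m$.* Since our bounds are uniform in $\varphi$, the function $\partial_H^nL$ is integrable at $m=0$. By (T3), $\int_0^mL\,dm'$ tends to zero with all its $H$-derivatives as $m\to0$.

For $\nu=0$ and $\mu\ge0$, $L$ decays faster than any power of $m$. By (T3), the sum over $j$ may then be differentiated termwise. For $\mu=0$ and $\nu=1$, the same holds for $H\le\frac12$ and large $s$, where (T1) gives $L\le Ce^{-4m}$. One-sided derivatives suffice to identify the coefficients.

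*The limit in (9).* By (T1), $\langle\varphi_j(M_{T+1})-\varphi_j(M_T)\rangle$ decays faster than any power of $j$ and $T$. By (T3), all $H$-derivatives of $\langle M_T\rangle$ converge locally uniformly as $T\to\infty$.

*The limit in (10).* Let $M[u,v]$ be the maximum of $x_t-|t|^{2H}$ on $[u,v]$. Then $\langle e^{M[u,v]}\rangle$ depends only on $v-u$ [15]. Hence

$$\mathcal H(T+1)-\mathcal H(T)=\sum_{j\ge0}d_j(T),\qquad d_j(T)=\big\langle\varphi_j(M[-T,1])-\varphi_j(M[-T,0])\big\rangle .$$

A path contributes to $d_j(T)$ only if $M[0,1]\ge j$. It contributes to $d_j(T+1)-d_j(T)$ only if, in addition, $M[-T-1,-T]\ge0$. Thus

$$|d_j(T)|\le Ce^{-j^2/C},\qquad|d_j(T+1)-d_j(T)|\le Ce^{-(j^2+T^{2H})/C}.$$

By (T3), $\mathcal H_{2H}$ is smooth, and $\partial_H^n\mathcal H(T)=T\,\partial_H^n\mathcal H_{2H}+O(1)$. The coefficients of $I$ are therefore analytic for $s>0$. Equation (24) extends from large $s$ to all $s>0$, and we may let $s\to0$. ∎

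## III. Analytic checks

### A. First order

In the notation of Ref. [1], $\alpha=2c$ and $\beta=2b$. Choose the cutoff there equal to $1/e$, so that the diffusion constant is one. The diagrams of Ref. [1], at Laplace variable $q_0^2$, then read

$$\tilde{\mathbb G}_1=-2\lambda_0e^{-mq_0}+2q_0\partial_mY,\qquad\tilde{\mathbb G}_\alpha=q_0Y,\qquad\tilde{\mathbb G}_\beta=-\frac{\tilde{\mathbb G}_1}{2q_0},\qquad\mathbb G_3=-Y .$$

Equation (20) becomes $e^{bm}L_1=\tilde{\mathbb G}_1-\alpha\tilde{\mathbb G}_\alpha-\beta\tilde{\mathbb G}_\beta+\frac12\alpha\beta\,\mathbb G_3$. This is their first-order result, which is hereby proved. The linear terms of (8)–(10) agree with Refs. [4,7,8].

### B. Scaling

The recursion (4) makes no use of self-similarity, so scaling tests the second order. In the three cases of Sec. II J, the terms $\lambda_0^2$ cancel in $\ln(\tilde k_0I)$. The coefficients of $\ln q_0$ are, respectively,

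$$-2\epsilon,\qquad-4\epsilon-8\epsilon^2,\qquad-4\epsilon+8\epsilon^2 .$$

They match the exact exponents $1-2H$, $1-\frac H{1-H}$ and $\frac1H-2$.

### C. Absorption probability at small distance

Take $\nu=s=0$ and $\mu=2$, so that $b=c=q_0=1$. The small-$m$ behaviour follows from the poles of the Mellin transform.

For even $N>0$ and $u\to0$, the continuation of (22) gives

$$J_1[q^{N-u}]\simeq-\frac Nu,\qquad J_2[q^{N-u}]\simeq\frac{4N}{u^2},\qquad J_1[q^{N-u}\ln q]\simeq-\frac N{u^2}.$$

Odd powers are regular. By (23), $V$ is now $\ln q$ plus pure powers. At $\zeta=-1$, the $J_2$, $V$ and $W$ terms of (21) have double poles with coefficients $-8$, $4$ and $12$. At $\zeta=-2$, the coefficients are $-8$, $4$ and $24$. Keeping the highest power of $\ln m$ at each order, we find

$$\mathbf P_{\rm abs}=1-2m\big[1-4\epsilon\ln m+8\epsilon^2\ln^2m\big]+2m^2\big[1-6\epsilon\ln m+18\epsilon^2\ln^2m\big]+\dots \tag{25}$$

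The first bracket agrees with the power $m^{1/H-1}$ expected from Molchan's persistence exponent [16].

The second bracket bears on a question of Ref. [1]: should the expansion be organized in $\mu m^{1/H-1}$ or in $\mu^{H/(1-H)}m$? Multiplying the leading term by these variables gives $m^{2-8\epsilon}$ and $m^{2-4\epsilon}$. In a mixture with amplitudes smooth in $\epsilon$, the first order forces equal weights, and the coefficient $18$ would then be $20$.

Thus neither choice, nor a mixture of the two, reproduces (25). The bracket instead matches the single power $m^{2-6\epsilon}$. This statement holds order by order. We have not proved that such a power governs $m\to0$ at fixed $H$.

## IV. Conclusion

The first-passage density of fBm with linear and non-linear drift is smooth in the Hurst parameter. Its expansion around Brownian motion is generated to all orders by the recursion (4). This proves the first-order result of Ref. [1] and supplies the second order, Eq. (21). For the Pickands constant, Eq. (10) gives

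$$\frac{d^2\mathcal H_\alpha}{d\alpha^2}\Big|_{\alpha=1}=\gamma_{\rm E}^2+2\gamma_{\rm E}-4\ln2\,(1-\ln2).$$

We have shown that the series is asymptotic, but not that it converges. No simulations were performed. Comparing (21) with the second-order corrections measured in Ref. [1] is a natural next step.

## References

1. M. Arutkin, B. Walter and K. J. Wiese, arXiv:1908.10801.
2. K. J. Wiese, S. N. Majumdar and A. Rosso, Phys. Rev. E **83**, 061141 (2011).
3. M. Delorme and K. J. Wiese, Phys. Rev. E **94**, 012134 (2016).
4. M. Delorme, A. Rosso and K. J. Wiese, J. Phys. A **50**, 16LT04 (2017).
5. T. Sadhu, M. Delorme and K. J. Wiese, Phys. Rev. Lett. **120**, 040603 (2018); T. Sadhu and K. J. Wiese, Phys. Rev. E **104**, 054112 (2021).
6. A. Richard and D. Talay, arXiv:1605.03475.
7. K. Bisewski, K. Dębicki and T. Rolski, Electron. J. Probab. **27** (2022), arXiv:2110.08788.
8. K. Dębicki, E. Hashorva and T. Rolski, arXiv:2612.45775, Theorem 5.7.
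9. N. Lanjri Zadi and D. Nualart, Electron. Commun. Probab. **8**, 102 (2003).
10. C. Mönch, arXiv:2607.21374; *Sharp persistence asymptotics for fractional Brownian motion*, arXiv:2612.33510.
11. V. Liang, arXiv:2611.25833.
12. B. Walter and K. J. Wiese, Phys. Rev. E **101**, 043312 (2020).
13. R. L. Plackett, Biometrika **41**, 351 (1954).
14. B. Walter, G. Pruessner and G. Salbreux, arXiv:2109.03649; D. K. Georgiou, P. C. Bressloff and T. Bertrand, arXiv:2609.21124.
15. A. B. Dieker and B. Yakir, Bernoulli **20** (2014), arXiv:1206.5840.
16. G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).
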